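\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ez}{\mathbb{E}_0}
\newcommand{\dd}{\,\mathrm{d}}

\title[The JMGT equation in Besov spaces: a short proof]
{A short proof of global existence and decay for the
Jordan--Moore--Gibson--Thompson equation in Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics
in $\R^3$. Said-Houari proved that small data in
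$B^{7/2}_{2,1}\times B^{7/2}_{2,1}\times B^{5/2}_{2,1}$ generate global
solutions, which decay at the rate of the heat kernel under a further smallness
condition in $\dot B^{-3/2}_{2,\infty}$. We obtain both results from one
contraction argument. Taking time norms at each fixed frequency reduces the
problem to a scalar convolution inequality, and a subadditive weight carries
the decay through this inequality. No nonlinear energy estimate, commutator
estimate or local existence theorem is used. The proof also allows one
derivative less on the data, and the $\dot B^{-3/2}_{2,\infty}$ norm need not be
small.
\end{abstract}

\maketitle

\section{Introduction}

High-intensity ultrasound is classically described by the Kuznetsov equation.
When heat conduction is modeled by Cattaneo's law rather than Fourier's, signals
travel at finite speed and the acoustic potential $u$ obeys the
Jordan--Moore--Gibson--Thompson (JMGT) equation. With the sound speed normalized
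to one, its Cauchy problem is
\begin{equation}\label{JMGT}
\begin{aligned}
&\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t
 =\partial_t\Big(\frac{B}{2A}u_t^2+|\nabla u|^2\Big),
 \qquad x\in\R^3,\ t>0,\\
&(u,u_t,u_{tt})|_{t=0}=(u_0,v_0,w_0).
\end{aligned}
\end{equation}
Here $\tau$ is the relaxation time, $\beta$ measures diffusivity and $B/A$ is
the parameter of nonlinearity. We always work in the dissipative range
$0<\tau<\beta$.

On bounded domains, small solutions are global and decay exponentially, by the
work of Kaltenbacher, Lasiecka and Pospieszalska \cite{KLP}. In the whole space
the damping degenerates at low frequencies. Pellicer and Said-Houari \cite{PS}
found the linear decay rates, and Racke and Said-Houari \cite{RS} constructed
global solutions of \eqref{JMGT} for small Sobolev data; see also \cite{SH2}.
Said-Houari \cite{SH} then lowered the regularity to a Besov endpoint and, in the
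decay estimates, replaced $L^1$ by the larger space $\dot B^{-3/2}_{2,\infty}$.
His existence proof combines a local theory, the nonlinear energy inequality of
\cite{RS}, and its dyadic analogue, whose five remainders are treated by
commutator estimates. Decay comes from a second argument, in which five
time-weighted norms are estimated together.

Other constructions rely on the characteristic roots of the linear equation.
Chen and Takeda \cite{CT} obtained global Sobolev solutions, sharp rates and
asymptotic profiles in every dimension, for data that also lie in $L^1$. Chen
\cite{Chen} used a contraction argument for the Westervelt-type nonlinearity,
assuming either integrability below $L^2$ or a restriction on the Fourier
support. The existence theorem of \cite{SH} has no such low-frequency hypothesis.

The purpose of this paper is to give a short and self-contained proof of the two
main theorems of \cite{SH}. We take the right-hand side of \eqref{JMGT} as the
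unknown and set $\mu(\xi)=\min\{|\xi|,1\}$. The proof rests on three
observations.
\begin{itemize}
\item The right-hand side is a sum of products in which, at each frequency, both
factors are square integrable in time. Only one of the two time norms costs a
factor $\mu^{-1}$.
\item This cost is harmless, because $\mu^{-1}$ is locally square integrable in
$\R^3$.
\item Since $\mu$ is subadditive, the weight $e^{\mu(\xi)\sqrt t}$ passes
through products. Putting it in the norm makes the decay rates a by-product of
the construction.
\end{itemize}

The tools have well-known antecedents. Pointwise Fourier majorants were used for
the Navier--Stokes equations by Le Jan and Sznitman \cite{LS}. Time norms at
fixed frequency appear in the work of Duan, Liu, Sakamoto and Strain \cite{DLSS}
on kinetic equations. Our weight is the Gevrey weight $e^{|\xi|\sqrt t}$ of
parabolic theory (see \cite{FT,LR}, and \cite{OT,BBT} for its use in decay
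estimates), truncated at $|\xi|=1$ because \eqref{JMGT} does not smooth. The
linear estimate, Lemma~\ref{Lem_free}, is essentially in \cite{PS} and
\cite[Section 5.2]{SH}; we prove it in full.

Section~\ref{Sec_prel} introduces the norms, and Section~\ref{Sec_main} states
the results. Global existence is proved in Section~\ref{Sec_energy} and decay in
Section~\ref{Sec_decay}. Appendix~\ref{App} contains the proofs of two
convolution inequalities.

\subsection{Notation}
We write $a\lesssim b$ if $a\le Cb$, with $C$ depending only on $\tau$, $\beta$,
$B/A$ and the regularity index $s$, and $a\approx b$ if also $b\lesssim a$. The
unitary Fourier transform in $x$ is denoted by $\hat g$, and $\Lambda^\ell$ is
the multiplier $|\xi|^\ell$. The symbol $*$ means convolution in $\xi$.
Inequalities between functions of $\xi$ hold almost everywhere.

\section{Preliminaries}\label{Sec_prel}

For $q\in\Z$ let $\dot\cA_q=\{2^{q-1}\le|\xi|<2^q\}$. Put $\cA_0=\{|\xi|<1\}$ and
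$\cA_q=\dot\cA_q$ for $q\ge1$. By Plancherel's theorem, the usual Besov and
Chemin--Lerner norms \cite[Chapter 2]{BCD} are equivalent to
\begin{align*}
\|g\|_{B^s_{2,1}}&=\sum_{q\ge0}2^{qs}\|\hat g\|_{L^2(\cA_q)},&
\|g\|_{\widetilde L^\theta(B^s_{2,1})}
 &=\sum_{q\ge0}2^{qs}\|\hat g\|_{L^\theta(\R_+;L^2(\cA_q))},\\
\|g\|_{\dot B^s_{2,1}}&=\sum_{q\in\Z}2^{qs}\|\hat g\|_{L^2(\dot\cA_q)},&
\|g\|_{\dot B^s_{2,\infty}}&=\sup_{q\in\Z}2^{qs}\|\hat g\|_{L^2(\dot\cA_q)}.
\end{align*}

Let $\bU=(u,v,w)$ and $\bU_0=(u_0,v_0,w_0)$. Problem \eqref{JMGT} is the linear
system
\begin{equation}\label{Lin}
u_t=v,\qquad v_t=w,\qquad \tau w_t+w=\Delta u+\beta\Delta v+f,\qquad
\bU(0)=\bU_0,
\end{equation}
with the source $f=Q(\bU,\bU)$, where
\[
Q(\bU,\bU')=\frac BA\,vw'+2\nabla u\cdot\nabla v'.
\]
Primes label a second triple and never denote derivatives. Following
\cite{PS,SH}, we associate with $\bU$ the vector
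\[
\bV=\big(v+\tau w,\ \nabla(u+\tau v),\ \nabla v\big)
\]
and the energy and dissipation norms
\[
\|\bU\|_{\cB^s_{2,1}}=\|(\bV,\nabla\bV,w)\|_{B^s_{2,1}},\qquad
\|\bU\|_{\mathbb B^s_{2,1}}=\|(\nabla v,\nabla\bV,w)\|_{B^s_{2,1}}.
\]
Their $\widetilde L^\theta$ versions are defined with the same vectors. These
norms are equivalent to the ones in \cite[Section 2]{SH}, because
$|\widehat{\nabla^2g}|=|\widehat{\Delta g}|$. For a space $E$ of the above type,
$\widetilde{\mathcal C}(E)=\mathcal C([0,\infty);E)\cap\widetilde L^\infty(E)$,
and $\widetilde{\mathcal C}^1(E)$ consists of the $\mathcal C^1$ maps with time
derivative in $\widetilde L^\infty(E)$.

We shall use the algebraic inequalities
\begin{equation}\label{Alg}
|\hat v|+|\widehat{\nabla u}|\lesssim|\hat\bV|+|\hat w|,\qquad
|\widehat{\nabla v}|\lesssim\mu|\hat\bV|+|\hat w|,\qquad
|\hat w|\lesssim\mu^{-1}|\hat\bV|.
\end{equation}
The first is clear from the definition of $\bV$. The second follows from the
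first if $|\xi|\le1$, and is trivial otherwise. The third follows from
$\tau w=(v+\tau w)-v$. It gives $|\xi||\hat w|\lesssim(1+|\xi|)|\hat\bV|$, so that
for every $s$,
\begin{equation}\label{Equiv}
\|\bU\|_{\cB^s_{2,1}}\approx\|(\bV,w)\|_{B^{s+1}_{2,1}},
\end{equation}
and likewise for the $\widetilde L^\infty$ norms.

Finally, for $g=g(t,x)$ and $h=h(\xi)$ we define
\begin{equation}\label{Bracket}
[g]_\theta(\xi)=\big\|e^{\mu(\xi)\sqrt t}\,\hat g(t,\xi)\big\|_{L^\theta_t(\R_+)},
\qquad
\|h\|_X=\sum_{q\ge0}2^{q(s+1)}\|h\|_{L^2(\cA_q)}.
\end{equation}
Thus $[g]_\theta$ is a function of $\xi$ alone, and $X$ is the Fourier image of
$B^{s+1}_{2,1}$.

\section{Main results}\label{Sec_main}

In what follows, $s\ge1/2$ is fixed and $\delta>0$ is a sufficiently small
constant depending only on $\tau$, $\beta$, $B/A$ and $s$.

\begin{theorem}\label{Thm_global}
Let $0<\tau<\beta$. If $u_0,v_0\in B^{s+2}_{2,1}(\R^3)$,
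$w_0\in B^{s+1}_{2,1}(\R^3)$ and $\|\bU_0\|_{\cB^s_{2,1}}\le\delta$, then
\eqref{JMGT} has a global solution
\[
\bU\in\widetilde{\mathcal C}(\cB^s_{2,1})\cap
\widetilde{\mathcal C}^1(\cB^{s-1}_{2,1}).
\]
It is the only solution in $\mathcal C([0,T];\cB^s_{2,1})$ for any $T>0$, and it
satisfies
\begin{equation}\label{Energy}
\|\bU\|_{\widetilde L^\infty(\cB^s_{2,1})}
+\|\bU\|_{\widetilde L^2(\mathbb B^s_{2,1})}
\lesssim\|\bU_0\|_{\cB^s_{2,1}}.
\end{equation}
\end{theorem}

\begin{theorem}\label{Thm_decay}
In the setting of Theorem~\ref{Thm_global}, suppose also that
\[
\Ez=\|\bU_0\|_{\cB^s_{2,1}}+\|\bV_0\|_{\dot B^{-3/2}_{2,\infty}}<\infty.
\]
Then, for $0\le\ell\le s+1$ and $t\ge0$,
\begin{equation}\label{Decay}
\|\Lambda^\ell(\bV,w)(t)\|_{B^{s+1-\ell}_{2,1}}
+\|(\bV,w)(t)\|_{\dot B^\ell_{2,1}}
\lesssim\Ez\,(1+t)^{-\frac34-\frac\ell2}.
\end{equation}
\end{theorem}

\subsection{Discussion of the main results}
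\begin{enumerate}
\item The case $s=3/2$ contains Theorems 3.1 and 3.2 of \cite{SH}. For the
latter, note that $B^{5/2-\ell}_{2,1}\hookrightarrow B^{3/2-\ell}_{2,1}$ and
$\|\Lambda^{3/2}\bV\|_{\dot B^0_{2,1}}\approx\|\bV\|_{\dot B^{3/2}_{2,1}}$. The
two bounds on $w$ stated there are the cases $\ell=0$ and $\ell=3/2$ of
\eqref{Decay}.
\item The choice $s=1/2$ asks for one derivative less than \cite{SH}. We do not
claim that this index is optimal.
\item For $s=3/2$ and $\ell=5/2$ we get
$\|\bV(t)\|_{\dot B^{5/2}_{2,1}}\lesssim\Ez(1+t)^{-2}$. This is the rate
anticipated in \cite[Section 6]{SH}, where $(1+t)^{-3/2}$ is proved.
\item In contrast to \cite{SH}, the quantity $\Ez$ may be large. Results of this
kind are known for partially dissipative hyperbolic systems, by other methods;
see \cite{CBD,SXZ}.
\end{enumerate}

\section{Energy estimates and global existence}\label{Sec_energy}

Let $Y$ be the space of real sources $f$ such that $\hat f$ is a measurable
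function on $\R_+\times\R^3$ and
\[
\|f\|_Y=\big\|[f]_1\big\|_X<\infty.
\]
In terms of $\hat f$ this is a weighted mixed Lebesgue norm, so $Y$ is complete.
Let $f\in Y$, and let $\bU_0$ have the regularity in Theorem~\ref{Thm_global}.
For almost every $\xi$, the Fourier transform of \eqref{Lin} is a linear
ordinary differential system with an integrable source. We define
$\hat\bU(\cdot,\xi)$ as its solution, which is continuous in $t$. Set
\[
z=w-e^{-t/\tau}w_0,\qquad p=|\hat\bV_0|+[f]_1,\qquad m=p+|\hat w_0|.
\]
By \eqref{Equiv},
\begin{equation}\label{m_bound}
\|m\|_X\lesssim\|\bU_0\|_{\cB^s_{2,1}}+\|f\|_Y.
\end{equation}
We distinguish $p$ from $m$, and $z$ from $w$, only because
Theorem~\ref{Thm_decay} does not assume $w_0\in\dot B^{-3/2}_{2,\infty}$.

Both theorems follow from the next inequality, in which time no longer appears.

\begin{proposition}\label{Prop_main}
Let $\bU$ and $\bU'$ be two solutions of \eqref{Lin} as above, each with its own
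data and source. Then
\begin{equation}\label{Key}
[Q(\bU,\bU')]_1\lesssim(\mu^{-1}p+m)*m'.
\end{equation}
\end{proposition}

\subsection{Estimates at a fixed frequency}
We first treat the equation without a source.

\begin{lemma}\label{Lem_free}
There is $\lambda=\lambda(\tau,\beta)>0$ such that, when $f=0$,
\[
|\hat\bV(t)|\lesssim e^{-\lambda\mu^2t}|\hat\bV_0|,\qquad
|\hat z(t)|\lesssim\mu\,e^{-\lambda\mu^2t}|\hat\bV_0|.
\]
\end{lemma}

\begin{proof}
Put $r=|\xi|>0$, $\gamma=\beta-\tau>0$ and
$(a,b,c)=(\hat v+\tau\hat w,\ r(\hat u+\tau\hat v),\ r\hat v)$. Then
$|\hat\bV|^2=|a|^2+|b|^2+|c|^2$ and
\[
a_t=-r(b+\gamma c),\qquad b_t=ra,\qquad \tau c_t=ra-c.
\]
By separating real and imaginary parts, we may assume that $a,b,c$ are real. The
quantities $E=a^2+b^2+\tau\gamma c^2$ and $I=a(b-2\tau c)$ satisfy
$E_t=-2\gamma c^2$ and
\begin{align*}
I_t&=-r(a^2+b^2)+(2\tau-\gamma)rbc+2\tau\gamma rc^2+2ac\\
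&\le-\frac r2(a^2+b^2)+C(r+r^{-1})c^2.
\end{align*}
Let $L=E+\eta\mu^2r^{-1}I$. We have $\mu^2r^{-1}\le1$ and
$\mu^2r^{-1}(r+r^{-1})\le2$. Hence, for a small $\eta>0$ independent of $r$, we
get $L\approx|\hat\bV|^2$ and
\[
L_t\le-\frac\eta2\mu^2(a^2+b^2)-\gamma c^2\le-2\lambda\mu^2L
\]
with some $\lambda\in(0,\frac1{2\tau}]$. This proves the first bound.

For $r\ge1$ the second bound follows from the first, because
$|\hat w|\lesssim|\hat\bV|$ by \eqref{Alg} and $e^{-t/\tau}\le e^{-\lambda t}$.
For $r\le1$ we integrate $\tau\hat z_t+\hat z=-r(b+\gamma c)$, $\hat z(0)=0$.
Since $\lambda r^2\le\frac1{2\tau}$, this gives
\[
|\hat z(t)|\lesssim r|\hat\bV_0|\int_0^te^{-(t-\sigma)/\tau}
e^{-\lambda r^2\sigma}\dd\sigma\le2\tau re^{-\lambda r^2t}|\hat\bV_0|.\qedhere
\]
\end{proof}

We now add the source and the weight.

\begin{lemma}\label{Lem_forced}
For every $f\in Y$,
\begin{equation}\label{Major}
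[\bV]_\infty+\mu[\bV]_2+[z]_\infty\lesssim p,\qquad
[w]_\infty+[w]_2+[\nabla v]_2\lesssim m.
\end{equation}
\end{lemma}

\begin{proof}
Let $k_1(t)=e^{-\lambda\mu^2t}$ and $k_2(t)=\mu k_1(t)+e^{-t/\tau}$. In Duhamel's
formula the source acts as the initial datum $(0,0,f/\tau)$, for which
$\bV=(f,0,0)$. So Lemma~\ref{Lem_free} gives, both for $(g,k)=(\bV,k_1)$ and for
$(g,k)=(z,k_2)$,
\begin{equation}\label{Duhamel}
|\hat g(t)|\lesssim k(t)|\hat\bV_0|+\int_0^tk(t-\sigma)|\hat f(\sigma)|\dd\sigma.
\end{equation}
Multiply by $e^{\mu\sqrt t}$ and use $\sqrt t\le\sqrt{t-\sigma}+\sqrt\sigma$.
Young's inequality in time yields
\[
[g]_\theta\lesssim\|e^{\mu\sqrt t}k\|_{L^\theta_t}\;p,\qquad\theta\in\{2,\infty\}.
\]
By scaling, $\|e^{\mu\sqrt t}k_1\|_{L^\theta_t}=C_\theta\,\mu^{-2/\theta}$. Since
$\mu\le1$, we also have $\|e^{\mu\sqrt t-t/\tau}\|_{L^\theta_t}\lesssim1$. This
proves the bounds on $\bV$, and $[z]_\theta\lesssim p$. It follows that
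$[w]_\theta\lesssim[z]_\theta+|\hat w_0|\lesssim m$. Finally, \eqref{Alg} gives
$[\nabla v]_2\lesssim\mu[\bV]_2+[w]_2\lesssim m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_main}]
By \eqref{Alg} and \eqref{Major},
\[
[v]_2+[\nabla u]_2\lesssim[\bV]_2+[w]_2\lesssim\mu^{-1}p+m,\qquad
[w']_2+[\nabla v']_2\lesssim m'.
\]
Now apply the inequality $[gh]_1\le[g]_2*[h]_2$ of Lemma~\ref{Lem_prod} to each
product in $Q$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_global}}\label{Sec_proof}

\subsubsection*{Step 1. Existence}
Since $\mu^{-1}p+m\le2\mu^{-1}m$, inequality \eqref{Key} and
Lemma~\ref{Lem_conv} give
\begin{equation}\label{Bilinear}
\|Q(\bU,\bU')\|_Y\lesssim\|m\|_X\|m'\|_X.
\end{equation}
Let $\varepsilon=\|\bU_0\|_{\cB^s_{2,1}}$ and
$K=\{f\in Y:\|f\|_Y\le\varepsilon\}$. Denote by $\bU_f$ the solution of
\eqref{Lin}, and set $\Phi(f)=Q(\bU_f,\bU_f)$. Then
\[
\Phi(f)-\Phi(g)=Q(\bU_f-\bU_g,\bU_f)+Q(\bU_g,\bU_f-\bU_g),
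\]
and $\bU_f-\bU_g$ solves \eqref{Lin} with zero data and source $f-g$. By
\eqref{m_bound} and \eqref{Bilinear}, for $f,g\in K$,
\[
\|\Phi(f)\|_Y\le C\varepsilon^2,\qquad
\|\Phi(f)-\Phi(g)\|_Y\le C\varepsilon\|f-g\|_Y.
\]
If $C\delta\le1/2$, then $\Phi$ is a contraction of $K$. Let $f$ be its fixed
point. Then $\bU=\bU_f$ is a global solution of \eqref{JMGT}, and
$\|m\|_X\lesssim\varepsilon$.

\subsubsection*{Step 2. Energy inequality and time regularity}
By \eqref{Major} and $|\xi|\le(1+|\xi|)\mu$,
\[
[(\bV,\nabla\bV,w)]_\infty+[(\nabla v,\nabla\bV,w)]_2\lesssim(1+|\xi|)\,m.
\]
This implies \eqref{Energy}, because
$\|\hat g\|_{L^\theta(\R_+;L^2(\cA_q))}\le\|[g]_\theta\|_{L^2(\cA_q)}$ for
$\theta=2,\infty$.

The function $(\hat\bV,\hat w)$ is continuous in $t$ and bounded by $Cm\in X$.
Dominated convergence and \eqref{Equiv} give
$\bU\in\widetilde{\mathcal C}(\cB^s_{2,1})$. In particular $f=Q(\bU,\bU)$ is
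continuous with values in $L^1$. Hence $\hat f$ is continuous in $t$, and
$\hat\bU$ is $\mathcal C^1$ in $t$. Moreover $|\hat f|\lesssim m*m$, which belongs
to $X$ by Lemma~\ref{Lem_conv}, and \eqref{Lin} gives
\[
|\hat\bV_t|+|\hat w_t|\lesssim(1+|\xi|)\,m+m*m.
\]
The right-hand side is the Fourier transform of an element of $B^s_{2,1}$. It
also bounds the difference quotients in $t$. By dominated convergence,
$(\bV,w)\in\widetilde{\mathcal C}^1(B^s_{2,1})$, that is,
$\bU\in\widetilde{\mathcal C}^1(\cB^{s-1}_{2,1})$.

\subsubsection*{Step 3. Uniqueness}
Let $\bU,\bU'\in\mathcal C([0,T];\cB^s_{2,1})$ be solutions with the same data,
and put $d(t)=\|(\bV-\bV',w-w')(t)\|_{L^2}$. Since $X\subset L^1\cap L^2$ by
Lemma~\ref{Lem_conv}, all the factors in $Q$ belong to
$\mathcal C([0,T];L^2\cap L^\infty)$. So $\bU-\bU'$ solves \eqref{Lin} with zero
data and a source $h\in\mathcal C([0,T];L^2)$, and $\|h(t)\|_{L^2}\le Md(t)$ for
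some finite $M$. On each ball $\{|\xi|\le R\}$, the transformed system is an
ordinary differential equation in $L^2$ with bounded coefficients, so Duhamel's
formula applies. As $k_1,k_2\le2$, estimate \eqref{Duhamel} gives
$d(t)\lesssim M\int_0^td(\sigma)\dd\sigma$. By Gronwall's lemma $d=0$. Thus $w=w'$
and $v=v'$, and then $u=u'$. \qed

\section{Decay of the nonlinear model}\label{Sec_decay}

The bound \eqref{Major} already contains the time decay, in the form
\begin{equation}\label{Pointwise}
|\hat\bV(t,\xi)|+|\hat z(t,\xi)|\lesssim e^{-\mu(\xi)\sqrt t}\,p(\xi).
\end{equation}
It remains to measure $p$ near $\xi=0$.

\begin{proposition}\label{Prop_low}
Under the assumptions of Theorem~\ref{Thm_decay}, the function $p$ associated
with the solution satisfies
\begin{equation}\label{Low}
\|p\|_{L^2(\dot\cA_q)}\lesssim2^{3q/2}\,\Ez,\qquad q\le0.
\end{equation}
\end{proposition}

\begin{proof}
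With $K$ and $\Phi$ as in Section~\ref{Sec_proof}, let
$K_0=\{f\in K:[f]_1\le\Ez\}$. This set contains $0$, and it is closed because
$f\mapsto[f]_1$ is continuous from $Y$ to $L^2$. For any $f\in K_0$, the function
$p=|\hat\bV_0|+[f]_1$ satisfies \eqref{Low}, since $\dot\cA_q$ has measure
$C2^{3q}$. Also $\|p\|_{L^2}\le\|m\|_{L^2}\lesssim\varepsilon\le\min\{\delta,\Ez\}$.
Therefore
\[
\|\mu^{-1}p+m\|_{L^2}\lesssim\sum_{q\le0}2^{q/2}\Ez+\|m\|_{L^2}\lesssim\Ez.
\]
By \eqref{Key} and the Cauchy--Schwarz inequality,
\[
[\Phi(f)]_1\le C\|\mu^{-1}p+m\|_{L^2}\|m\|_{L^2}\le C_0\,\delta\,\Ez,
\]
where $C_0$ does not depend on the data. If $C_0\delta\le1$, then $\Phi$ maps
$K_0$ into itself. Its fixed point then lies in $K_0$, and \eqref{Low} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_decay}}
For $0\le\ell\le s+1$, both $\|\Lambda^\ell g\|_{B^{s+1-\ell}_{2,1}}$ and
$\|g\|_{\dot B^\ell_{2,1}}$ are bounded by a constant times
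\[
N(g)=\sum_{q\le0}2^{q\ell}\|\hat g\|_{L^2(\dot\cA_q)}
+\sum_{q\ge1}2^{q(s+1)}\|\hat g\|_{L^2(\dot\cA_q)}.
\]
By \eqref{Pointwise}, \eqref{Low} and $\|p\|_X\lesssim\Ez$,
\[
N(\bV(t))+N(z(t))\lesssim
\Ez\sum_{q\le0}2^{q(\ell+\frac32)}e^{-2^{q-1}\sqrt t}+\Ez\,e^{-\sqrt t}
\lesssim\Ez(1+t)^{-\frac34-\frac\ell2}.
\]
In the last step we compared the sum with
$\int_0^1r^{\ell+1/2}e^{-r\sqrt t/2}\dd r$. Finally, the third inequality in
\eqref{Alg} gives $\|\hat w_0\|_{L^2(\dot\cA_q)}\lesssim2^{q/2}\Ez$ for $q\le0$,
so that $N(w_0)\lesssim\Ez$. Since $w=z+e^{-t/\tau}w_0$, this proves
\eqref{Decay}. \qed

\appendix
\section{Analytic tools}\label{App}

The notation is that of \eqref{Bracket}.

\begin{lemma}\label{Lem_prod}
If $g(t),h(t)\in L^2(\R^3)$ for all $t$, then $[gh]_1\le[g]_2*[h]_2$.
\end{lemma}

\begin{proof}
Since $\mu(\xi)\le\mu(\xi-\zeta)+\mu(\zeta)$,
\[
e^{\mu(\xi)\sqrt t}|\widehat{gh}(t,\xi)|\le\int_{\R^3}
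e^{\mu(\xi-\zeta)\sqrt t}|\hat g(t,\xi-\zeta)|\;
e^{\mu(\zeta)\sqrt t}|\hat h(t,\zeta)|\dd\zeta.
\]
Integrate in $t$, exchange the integrals, and apply the Cauchy--Schwarz
inequality in $t$.
\end{proof}

The next lemma is the algebra property of $B^{s+1}_{2,1}$, with room for a
factor $\mu^{-1}$. It is proved by the usual paraproduct splitting.

\begin{lemma}\label{Lem_conv}
Let $s\ge1/2$. For nonnegative $g,h\in X$,
\[
\|g\|_{L^1}\le\|\mu^{-1}g\|_{L^1}\lesssim\|g\|_X,\qquad
\|g*h\|_X\le\|(\mu^{-1}g)*h\|_X\lesssim\|g\|_X\|h\|_X.
\]
\end{lemma}

\begin{proof}
Recall that $\mu\le1$. Since $|\xi|^{-2}$ is locally integrable in $\R^3$, we
have $\|\mu^{-1}\|_{L^2(\cA_q)}\lesssim2^{3q/2}\le2^{q(s+1)}$ for all $q\ge0$. The
first claim follows from the Cauchy--Schwarz inequality on each $\cA_q$.

Put $G=\mu^{-1}g$, and write $G_q=G\mathbf 1_{\cA_q}$,
$G_{\le q}=\sum_{j\le q}G_j$, and similarly for $g$ and $h$. As $G_q=g_q$ for
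$q\ge1$,
\[
G*h=\sum_{q\ge0}G_{\le q}*h_q+\sum_{q\ge1}g_q*h_{\le q-1}.
\]
Each term of index $q$ vanishes for $|\xi|\ge2^{q+1}$, so its $X$ norm is at most
$C2^{q(s+1)}$ times its $L^2$ norm. Young's inequality now gives
\[
\|G*h\|_X\lesssim\|G\|_{L^1}\|h\|_X+\|g\|_X\|h\|_{L^1}
\lesssim\|g\|_X\|h\|_X.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBT} H. Bae, A. Biswas and E. Tadmor,
\emph{Analyticity and decay estimates of the Navier--Stokes equations in critical
Besov spaces}, Arch. Ration. Mech. Anal. 205 (2012), 963--991.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
Springer, 2011.

\bibitem{Chen} W. Chen,
\emph{Global in-time existence of solutions for the complex-valued
Jordan--Moore--Gibson--Thompson equations of Westervelt-type under different
conditions on initial data}, arXiv:2507.08273.

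\bibitem{CT} W. Chen and H. Takeda,
\emph{Asymptotic behaviors for the Jordan--Moore--Gibson--Thompson equation in
the viscous case}, Nonlinear Anal. 234 (2023); arXiv:2205.04630.

\bibitem{CBD} T. Crin-Barat and R. Danchin,
\emph{Partially dissipative hyperbolic systems in the critical regularity
setting: the multi-dimensional case}, arXiv:2105.08333.

\bibitem{DLSS} R. Duan, S. Liu, S. Sakamoto and R. M. Strain,
\emph{Global mild solutions of the Landau and non-cutoff Boltzmann equations},
Comm. Pure Appl. Math. 74 (2021), 932--1020.

\bibitem{FT} C. Foias and R. Temam,
\emph{Gevrey class regularity for the solutions of the Navier--Stokes equations},
J. Funct. Anal. 87 (1989), 359--369.

\bibitem{KLP} B. Kaltenbacher, I. Lasiecka and M. K. Pospieszalska,
\emph{Well-posedness and exponential decay of the energy in the nonlinear
Jordan--Moore--Gibson--Thompson equation arising in high intensity ultrasound},
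Math. Models Methods Appl. Sci. 22 (2012), 1250035.

\bibitem{LS} Y. Le Jan and A.-S. Sznitman,
\emph{Stochastic cascades and 3-dimensional Navier--Stokes equations},
Probab. Theory Related Fields 109 (1997), 343--366.

\bibitem{LR} P. G. Lemari\'e-Rieusset,
\emph{Une remarque sur l'analyticit\'e des solutions milds des \'equations de
Navier--Stokes dans $\R^3$}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000),
183--186.

\bibitem{OT} M. Oliver and E. S. Titi,
\emph{Remark on the rate of decay of higher order derivatives for solutions to
the Navier--Stokes equations in $\R^n$}, J. Funct. Anal. 172 (2000), 1--18.

\bibitem{PS} M. Pellicer and B. Said-Houari,
\emph{Wellposedness and decay rates for the Cauchy problem of the
Moore--Gibson--Thompson equation arising in high intensity ultrasound},
Appl. Math. Optim. 80 (2019), 447--478.

\bibitem{RS} R. Racke and B. Said-Houari,
\emph{Global well-posedness of the Cauchy problem for the 3D
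Jordan--Moore--Gibson--Thompson equation},
Commun. Contemp. Math. 23 (2021), 2050069.

\bibitem{SH} B. Said-Houari,
\emph{Global existence for the Jordan--Moore--Gibson--Thompson equation in Besov
spaces}, J. Evol. Equ. 22 (2022); arXiv:2105.11287.

\bibitem{SH2} B. Said-Houari,
\emph{Global well-posedness of the Cauchy problem for the
Jordan--Moore--Gibson--Thompson equation with arbitrarily large higher-order
Sobolev norms}, arXiv:2104.11299.

\bibitem{SXZ} L.-Y. Shou, J. Xu and P. Zhang,
\emph{Sharp decay characterization for partially dissipative hyperbolic systems
of balance laws}, arXiv:2507.11450.

\end{thebibliography}

\end{document}
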